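\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\title{A short classification of the irreducible representations of the Chinese monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubat and Okni\'nski described the irreducible representations of the Chinese monoid $C_n$ over an uncountable algebraically closed field. A short proof of their theorem is given, directly from the defining relations. It uses neither the canonical form of elements of $C_n$ nor the minimal prime ideals of the monoid algebra. The proof applies to every algebraically closed field, and it lists the representations without repetition: each is the tensor product of a character and a nested family of shift representations.
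\end{abstract}

\maketitle

\section{Introduction}

The Chinese monoid $C_n$ has generators $a_1,\dotsc,a_n$, subject to
\begin{equation}\label{rel}
 a_ja_ka_i=a_ka_ja_i=a_ka_ia_j\qquad(i\le j\le k).
\end{equation}
It arose in the work of Duchamp and Krob \cite{DK} on monoids with the same growth as the plactic monoid, and a canonical form for its elements is given in \cite{CEKNH}. Its algebra $K[C_n]$ over a field $K$ was studied by Jaszu\'nska and Okni\'nski \cite{JO}. They indexed the minimal prime ideals by the leaves of a tree of diagrams made of dots and arcs, and they embedded $C_n$ in a product of bicyclic monoids and infinite cyclic groups. A faithful representation by tropical matrices was later found in \cite{IM}.

For $K$ uncountable and algebraically closed, Kubat and Okni\'nski \cite[Theorem~3.13]{KO} proved the following alternative for a simple $K[C_n]$-module. Either $n=2s$ and the module belongs to an explicit family $V(\lambda_1,\dotsc,\lambda_s)$, or it comes from $C_{n-1}$, because some generator acts as a scalar or two consecutive generators act as linearly dependent operators. Their proof, the only one we know of, starts from the description of the minimal primes in \cite{JO}. It treats several shapes of diagrams separately, and then uses the canonical form and a study of the products $a_ja_i$ to find a basis of the module.

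Our aim is to prove this theorem by a short direct argument. The key is Lemma~\ref{generate}: if the common kernel of $a_{s+1},\dotsc,a_n$ in a simple module is nonzero, then it generates the module under $a_1,\dotsc,a_s$ alone, and so do suitable subspaces of this kernel. It follows that the generators fall into two intervals, each consisting of commuting operators. Where the intervals meet, either a generator is a scalar or a shift representation splits off as a tensor factor. Induction then gives all simple modules in closed form (Theorem~\ref{main}), and the theorem of \cite{KO} is read off as Corollary~\ref{KOthm}. The only result quoted in the proof is Zariski's lemma, which allows us to drop the assumption that $K$ is uncountable.

Several ingredients come from earlier work. The two commuting intervals of Lemma~\ref{cut} and the central element of Lemma~\ref{centre} were found, for all prime quotients of $K[C_n]$, in \cite[Theorems~1.1.1 and~1.1.4]{JO}, by computations with the canonical form. We prove them afresh. Our tensor products are modelled on the homomorphisms to products of bicyclic monoids in \cite{JO}, and Lemma~\ref{split} is a converse to the construction in \cite[Proposition~3.3]{KO}. Decomposing a space by means of operators with $qp=1$ is classical (compare \cite{J}), and Lemma~\ref{generate} follows the familiar pattern of highest weight arguments.

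\section{Background on the relations and on shifts}

The field $K$ is arbitrary until Theorem~\ref{main}. A module means a left $K[C_n]$-module, and a generator is denoted by the same letter as the operator it induces. With $[x,y]=xy-yx$, the relations \eqref{rel} read
\begin{alignat}{2}
 a_k[a_i,a_j]&=0\qquad&&\text{if }i\le k\text{ and }j\le k,\label{R1}\\
 [a_j,a_k]a_i&=0\qquad&&\text{if }i\le j\text{ and }i\le k,\label{R2}\\
 [a_ka_i,a_j]&=0\qquad&&\text{if }i\le j\le k.\label{R3}
\end{alignat}
Any $m$ of the generators, in their natural order, satisfy the relations of $C_m$. We allow $m=0$, with $C_0$ trivial.

For $\mu\in K^n$, let $K_\mu$ be the one-dimensional module with $a_j=\mu_j$. The tensor product over $K$ of two modules is a module, with $a_j(u\otimes w)=a_ju\otimes a_jw$.

Define the shifts $P,Q$ on $K[t]$ by $Pt^m=t^{m+1}$, $Qt^{m+1}=t^m$ and $Q1=0$. Then $QP=1$, and every word in $P,Q$ is a nonzero operator. For $1\le i<k\le n$, let $S_{i,k}$ be the space $K[t]$ with
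\[
 a_j=P\quad(j\le i),\qquad a_j=1\quad(i<j<k),\qquad a_j=Q\quad(j\ge k).
\]
This is a module. Indeed, in an instance of \eqref{rel} either the three operators commute, or the relation is $xQP=QxP=QPx$ with $x\in\{P,1,Q\}$, and then each term equals $x$.

\section{Irreducible representations}

We begin by listing the modules. Write a subset of $\{1,\dotsc,n\}$ of even size $2r\ge0$ as
\[
 J=\{i_1<\dotsb<i_r<k_r<\dotsb<k_1\},
\]
and put $i_0=0$ and $k_0=n+1$. For $\mu\in K^n$, call $(J,\mu)$ \emph{admissible} if $\mu_{i_m}\ne0$ and $\mu_{k_m}=1$ for $1\le m\le r$. For such a pair define
\[
 W(J,\mu)=K_\mu\otimes S_{i_1,k_1}\otimes\dotsb\otimes S_{i_r,k_r}=K[t_1,\dotsc,t_r].
\]
If $P_m,Q_m$ are the shifts in the variable $t_m$, then the action is
\begin{equation}\label{action}
 a_j=\begin{cases}
 \mu_jP_m\dotsm P_r&\text{if }i_{m-1}<j\le i_m,\\
 \mu_j&\text{if }i_r<j<k_r,\\
 \mu_jQ_m\dotsm Q_r&\text{if }k_m\le j<k_{m-1}.
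 \end{cases}
\end{equation}
In particular, take $n=2s$, $J=\{1,\dotsc,n\}$ and $\mu=(\lambda_1,\dotsc,\lambda_s,1,\dotsc,1)$ with all $\lambda_j\ne0$. Then
\begin{equation}\label{full}
 a_j=\lambda_jP_j\dotsm P_s,\qquad a_{n+1-j}=Q_j\dotsm Q_s\qquad(1\le j\le s).
\end{equation}
This is the module $V(\lambda_1,\dotsc,\lambda_s)$ of \cite[Proposition~3.2]{KO}, whose basis vector $e_{d_1,\dotsc,d_s}$ is our $t_1^{d_1}\dotsm t_s^{d_s}$.

\begin{proposition}\label{models}
The modules $W(J,\mu)$, for admissible $(J,\mu)$, are simple and pairwise nonisomorphic.
\end{proposition}

\begin{proof}
Up to nonzero scalars, $P_r$ and $Q_r$ are $a_{i_r}$ and $a_{k_r}$, while for $m<r$ the shifts $P_m$ and $Q_m$ are $a_{k_{m+1}}a_{i_m}$ and $a_{k_m}a_{i_{m+1}}$. So a submodule is invariant under all the shifts. If $t_1^{d_1}\dotsm t_r^{d_r}$ is a monomial of largest total degree in $f\ne0$, then $Q_1^{d_1}\dotsm Q_r^{d_r}f$ is a nonzero constant, and this generates the module under the $P_m$. Hence the module is simple.

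By \eqref{action}, the indices $i_1,\dotsc,i_r$ are those $j$ for which $a_j$ is injective, is not surjective, and is not a scalar multiple of any $a_l$ with $l>j$. Likewise, $k_1,\dotsc,k_r$ are those $j$ for which $a_j$ is surjective, is not injective, and is not a scalar multiple of any $a_l$ with $l<j$. So the isomorphism class determines $J$. It also determines $\mu$, since in the three cases of \eqref{action} we have $a_{k_m}a_j=\mu_j$, $a_j=\mu_j$ and $a_j=\mu_ja_{k_m}$, respectively.
\end{proof}

We now show that there are no other simple modules. In the next four lemmas $V$ is a simple module and $A$ is the image of $K[C_n]$ in $\End_K(V)$. For $0\le s\le n$ put
\[
 N_s=\{v\in V:a_kv=0\text{ for all }k>s\},\qquad I_s=a_1V+\dotsb+a_sV.
\]
Call a subspace \emph{$s$-stable} if it is invariant under all products $a_ka_i$ with $i\le s<k$.

\begin{lemma}\label{generate}
The subspace $N_s$ is $s$-stable. If $U$ is any nonzero $s$-stable subspace of $N_s$, then $V=U+I_s$.
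\end{lemma}

\begin{proof}
For $i\le s<k\le l$, the operator $a_ka_la_i=a_la_ka_i=a_la_ia_k$ kills $N_s$. This is the first assertion.

Let $L$ be the unital subalgebra generated by $a_1,\dotsc,a_s$. We claim that $a_kwU\subseteq LU$ for every $k>s$ and every word $w$ in $a_1,\dotsc,a_s$. For words of length $0$ or $1$ this holds by the hypotheses on $U$. If $w=a_ia_jw'$, then by \eqref{R1} we may assume that $i\le j$. Now $a_kw=a_j(a_ka_iw')$ by \eqref{R3}, and the claim follows by induction on the length. Thus $LU$ is a nonzero submodule, and $V=LU\subseteq U+I_s$.
\end{proof}

Call $s\in\{0,\dotsc,n\}$ a \emph{cut} of $V$ if the operators $a_1,\dotsc,a_s$ commute with one another, and so do $a_{s+1},\dotsc,a_n$.

\begin{lemma}\label{cut}
The module $V$ has a cut.
\end{lemma}

\begin{proof}
Since $N_n=V$, there is a least $s$ with $N_s\ne0$. For $i,j\le s$, the image of $[a_i,a_j]$ lies in $N_{s-1}=0$ by \eqref{R1}. For $k,l>s$, the operator $[a_k,a_l]$ kills $N_s$, and it kills $I_s$ by \eqref{R2}. So it is zero by Lemma~\ref{generate}.
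\end{proof}

\begin{lemma}\label{centre}
Let $s$ be a cut with $0<s<n$, and suppose that neither $a_s$ nor $a_{s+1}$ is central in $A$. Then $N_s\ne0$, and $z=a_{s+1}a_s$ is a nonzero central element of $A$.
\end{lemma}

\begin{proof}
Write $N=N_s$ and $I=I_s$. The subspace $U=\{v\in N:a_sv\in N\}$ is $s$-stable, because $N$ is $s$-stable and $a_s$ commutes with $a_ka_i$ for $i\le s<k$. For $k>s$, the operator $[a_s,a_k]$ kills $U$, and it kills $I$ by \eqref{R2}. If $U$ were nonzero, Lemma~\ref{generate} would make $a_s$ central. Hence $U=0$.

By \eqref{R1}, the image of $[a_i,a_{s+1}]$ lies in $N$ for all $i\le s$. Since $a_{s+1}$ is not central, $[a_h,a_{s+1}]\ne0$ for some $h\le s$. Therefore $N\ne0$, and $V=N+I$ by Lemma~\ref{generate}.

For $i\le s$, the operator $[a_i,z]=[a_i,a_{s+1}]a_s$ has its image in $N$. It commutes with $a_s$, as both $a_i$ and $z$ do, so its image lies in $U=0$. For $k>s$, the operator $[a_k,z]=a_{s+1}[a_k,a_s]$ kills $I$ by \eqref{R2}, and it kills $N$ because $zN\subseteq N$. Thus $z$ is central.

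Finally, $a_s$ is injective on $N$ because $U=0$. Hence $[a_h,a_sa_{s+1}]=a_s[a_h,a_{s+1}]\ne0$, and so $a_sa_{s+1}\ne0$. But $a_sa_{s+1}$ kills $N$, and it agrees with $z$ on $I$ by \eqref{R2}. Therefore $z\ne0$.
\end{proof}

Call the simple module $V$ \emph{central} if the centre of $A$ is $K$.

\begin{lemma}\label{split}
In the situation of Lemma~\ref{centre}, suppose that $V$ is central. Then $V\cong N\otimes S_{s,s+1}$, where $N$ is a central simple module with cut $s$, on which $a_s$ acts as a nonzero scalar and $a_{s+1}$ acts as $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{centre}, the space $N=N_s$ is nonzero and $a_{s+1}a_s$ is a nonzero scalar $\lambda$. Put $p=\lambda^{-1}a_s$ and $q=a_{s+1}$, so that $qp=1$ and $qN=0$. Define
\[
 b_j=qa_j\quad(j\le s),\qquad b_j=a_jp\quad(j>s).
\]
These operators preserve $N$ by Lemma~\ref{generate}, and they commute with $p$ and $q$ by \eqref{R3}. Since $s$ is a cut,
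\begin{equation}\label{factor}
 a_j=qpa_j=b_jp\quad(j\le s),\qquad a_j=a_jqp=qb_j\quad(j>s).
\end{equation}
Consider the linear map $N\otimes K[t]\to V$ given by $u\otimes t^m\mapsto p^mu$. It is injective, because $q^m$ sends $u_0+pu_1+\dotsb+p^mu_m$ to $u_m$ whenever $u_0,\dotsc,u_m\in N$. By \eqref{factor} its image is a submodule, so it is bijective. Under this identification $b_j$ becomes $b_j|_N\otimes1$, and
\[
 a_j=b_j|_N\otimes P\quad(j\le s),\qquad a_j=b_j|_N\otimes Q\quad(j>s).
\]
Substitute these expressions into a relation \eqref{rel}, or into a relation $a_ia_j=a_ja_i$ with $i,j$ on the same side of the cut. The second tensor factors of the terms are equal and nonzero, so the first factors are equal. Hence the operators $b_j|_N$ make $N$ a module with cut $s$, and $V\cong N\otimes S_{s,s+1}$. Also $b_s=\lambda$ and $b_{s+1}=1$.

The module $N$ is simple, since each submodule $N'$ gives a submodule $N'\otimes S_{s,s+1}$ of $V$. If $x$ is central in the algebra generated by the $b_j|_N$, then $x\otimes1$ lies in the centre of $A$, so $x$ is a scalar.
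\end{proof}

\begin{proposition}\label{induction}
A central simple module $V$ with cut $s$ is isomorphic to $W(J,\mu)$ for an admissible pair with $i_r\le s<k_r$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $s=0$ or $s=n$, which covers $n\le1$, then $A$ is commutative. So $A=K$ and $V\cong K_\mu=W(\emptyset,\mu)$. Assume now that $0<s<n$.

\emph{Case 1: at least one of $a_s,a_{s+1}$ is a scalar.} Discard those of the two that are scalars. The remaining generators still generate $A$, and they have a cut at the same place. Apply the induction hypothesis to them, keeping their original indices. They act as in \eqref{action}, where $i_r\le s<k_r$ and $J$ contains no discarded index. A discarded index $j$ therefore satisfies $i_r<j<k_r$, and \eqref{action} holds for it too if we define $\mu_j$ to be the scalar $a_j$.

\emph{Case 2: neither is a scalar.} Then neither is central in $A$, and Lemma~\ref{split} gives $V\cong N\otimes S_{s,s+1}$. Case~1 applies to $N$, with both generators discarded. So $N\cong W(J,\mu)$ with $i_r<s$, $s+1<k_r$, $\mu_s\ne0$ and $\mu_{s+1}=1$. Hence $V\cong W(J\cup\{s,s+1\},\mu)$, with innermost pair $(s,s+1)$.
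\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be algebraically closed. Every simple $K[C_n]$-module $V$ is isomorphic to $W(J,\mu)$ for exactly one admissible pair $(J,\mu)$.
\end{theorem}

\begin{proof}
Let $F\supseteq K$ be the centre of the division ring $D=\End_{K[C_n]}(V)$. Then $V$ is a simple $F[C_n]$-module. Every element of the image of $F[C_n]$ commutes with $D$, and a central element of this image also belongs to $D$, hence to $F$. So $V$ is central over $F$. By Lemma~\ref{cut} and Proposition~\ref{induction}, applied over $F$, we may identify $V$ with $F[t_1,\dotsc,t_r]$, with the action \eqref{action} for an admissible pair with $\mu\in F^n$.

Let $R=K[\mu_1,\dotsc,\mu_n]\subseteq F$. Then $R[t_1,\dotsc,t_r]$ is a nonzero $K[C_n]$-submodule of $V$, so $R=F$. Zariski's lemma \cite[Proposition~7.9]{AM} says that a field which is finitely generated as a $K$-algebra is a finite extension of $K$. Hence $F=K$. Uniqueness is part of Proposition~\ref{models}.
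\end{proof}

For uncountable $K$, the following is the main theorem of \cite{KO} together with its corollary \cite[Theorem~3.13 and Corollary~3.14]{KO}.

\begin{corollary}\label{KOthm}
Let $K$ be algebraically closed, let $n\ge1$, and let $V$ be a simple $K[C_n]$-module. Then at least one of the following holds:
\begin{enumerate}
 \item $n=2s$ and $V\cong V(\lambda_1,\dotsc,\lambda_s)$ for some nonzero $\lambda_1,\dotsc,\lambda_s\in K$;
 \item $(a_i-\lambda)V=0$ for some $1\le i\le n$ and $\lambda\in K$;
 \item $(\alpha a_j-\beta a_{j-1})V=0$ for some $2\le j\le n$ and $(\alpha,\beta)\in K^2\setminus\{(0,0)\}$.
\end{enumerate}
In cases (2) and (3), omitting a suitable generator makes $V$ a simple $K[C_{n-1}]$-module. In all cases $V$ is monomial: it has a basis in which every element of $C_n$ sends each basis vector to a scalar multiple of a basis vector.
\end{corollary}

\begin{proof}
Let $V=W(J,\mu)$. If $2r=n$, then (1) holds by \eqref{full}. Suppose that $2r<n$. Formula \eqref{action} divides $\{1,\dotsc,n\}$ into a middle interval and $2r$ other intervals. Either the middle interval is nonempty, which gives (2), or one of the others contains two consecutive indices, which gives (3).

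In cases (2) and (3), some generator acts as a scalar or as a scalar multiple of a neighbour. The other $n-1$ generators then generate the same algebra of operators, so $V$ is simple for them. Finally, the monomials in $t_1,\dotsc,t_r$ form the required basis.
\end{proof}

\section{Illustration in small rank}

Theorem~\ref{main} sorts the simple modules into $2^{n-1}$ disjoint families, one for each subset $J$ of even size. The empty set gives the one-dimensional modules. For $n=2$ the only other family is $(a_1,a_2)=(\lambda P,Q)$. For $n=3$ there are three others, in which $(a_1,a_2,a_3)$ is
\[
 (\lambda P,\,Q,\,\alpha Q),\qquad(\lambda P,\,\alpha,\,Q),\qquad(\alpha P,\,\lambda P,\,Q).
\]
Here and below $\lambda,\lambda'$ are nonzero scalars and $\alpha,\beta$ are arbitrary scalars. For $n=4$ the infinite-dimensional simple modules are as follows.
\[
\begin{array}{c|cccc}
 J&a_1&a_2&a_3&a_4\\ \hline
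 \{1,2\}&\lambda P&Q&\alpha Q&\beta Q\\
 \{1,3\}&\lambda P&\alpha&Q&\beta Q\\
 \{1,4\}&\lambda P&\alpha&\beta&Q\\
 \{2,3\}&\alpha P&\lambda P&Q&\beta Q\\
 \{2,4\}&\alpha P&\lambda P&\beta&Q\\
 \{3,4\}&\alpha P&\beta P&\lambda P&Q\\
 \{1,2,3,4\}&\lambda P_1P_2&\lambda'P_2&Q_2&Q_1Q_2
\end{array}
\]
These lists agree with those in \cite[Section~4]{KO}, with one exception. In the arXiv text, the family corresponding to $J=\{1,4\}$ carries the restriction $\alpha\beta=0$. That restriction should be removed, as the simple module $S_{1,4}$ shows. This does not affect the main theorem of \cite{KO}.

\end{document}
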